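\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\PS}{\mathbb P_S}
\newcommand{\acc}{\mathcal{ACC}}
\newcommand{\lacc}{\mathcal{ACC}_{LOC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eres}{\varepsilon_{\rm res}}
\newcommand{\eglob}{\varepsilon_{\rm glob}}

\begin{document}
\title{Sharp bounds for the accuracy of solving confluent Prony systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how accurately a confluent Prony system can be solved when the measurements carry a bounded error. The multiplicities, the number of measurements and the distances between the nodes are arbitrary, and our bounds are sharp up to factors depending only on the number of unknowns. To first order in the noise we determine the accuracy of every node and every magnitude, at every regular point. For finite noise and nodes in the closed unit disc, we determine the error of each node along the branch of solutions through the true parameters, up to the noise level at which some node ceases to be resolved. We then give sharp conditions under which the same bounds hold for all solutions. Beyond this threshold the accuracy is no longer determined by the nodes and the absolute values of the magnitudes. For equal multiplicities we find the worst case for the nodes at every noise level.
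\end{abstract}

\section{Introduction}

\subsection{Problem definition}

Fix multiplicities $l_1,\dots,l_K\ge1$ and consider the confluent Prony system
\begin{equation}\label{eq:prony}
\sum_{i=1}^{K}\sum_{j=0}^{l_i-1}a_{ij}\,(k)_j\,\xi_i^{k-j}=m_k,\qquad k=0,\dots,S-1 .
\end{equation}
Here $(k)_j=k(k-1)\cdots(k-j+1)$, and terms with $j>k$ are zero. The unknowns are the \emph{nodes} $\xi_i\in\CC$ and the \emph{magnitudes} $a_{ij}\in\CC$. There are $C=\sum l_i$ magnitudes and $R=C+K$ unknowns, and we always assume $S\ge R$. The $m_k$ are the moments of a combination of Dirac masses and their derivatives. For nodes on the unit circle they are Fourier coefficients.

Batenkov and Yomdin \cite{BY} asked for the worst-case error in each unknown when every $m_k$ is known to within $\eps$. Their main result \cite[Theorem 4.5]{BY} treats $S=R$, to first order in $\eps$. It bounds the errors in $\xi_i$ and $a_{ij}$ by
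\begin{equation}\label{eq:BY}
\frac{C_1\eps}{|a_{i,l_i-1}|}\qquad\text{and}\qquad C_1\eps\Big(1+\frac{|a_{i,j-1}|}{|a_{i,l_i-1}|}\Big),
\end{equation}
where $a_{i,-1}=0$ and $C_1$ is the norm of an inverse confluent Vandermonde matrix. This leaves three questions.
\begin{enumerate}
\item What is the true order of each error in terms of the positions of the nodes?
\item How does it change when $S>R$?
\item What happens for finite $\eps$, when the system is no longer linear and may have distant solutions?
\end{enumerate}

\subsection{Related work}

For the confluent system, Batenkov \cite{B} gave first-order upper bounds for nodes on the unit circle in three situations: square systems, nodes separated by a large multiple of $1/S$, and a single cluster. Batenkov and Diab \cite{BD} found the order of the smallest singular value of confluent Vandermonde matrices with $l_i=2$ and clustered nodes, and deduced the min-max error for nodes on a grid. They list higher multiplicities, nodes off the grid and component-wise bounds as directions for further work.

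Finite noise is much better understood for simple nodes ($l_i=1$). Akinshin, Goldman and Yomdin \cite{AGY} described the error set of a single cluster. Batenkov, Goldman and Yomdin \cite{BGY} found the min-max rates for one uniform cluster among separated nodes, and Liu and Zhang \cite{LZ} estimated the resolution limit in terms of the minimal separation. Katz, Diab and Batenkov \cite{KDB} analysed Prony's method for several clusters of a common scale and $S=2K$. Huang and Liu \cite{HL} recently proved that ESPRIT attains the optimal matching error for separated clumps. These results involve one separation parameter. For arbitrary sets of simple nodes on the circle, Li \cite{Li} gave multiscale estimates for the linear problem in which the nodes are known.

Several of our tools have precedents. Bounding inverse Vandermonde matrices by interpolation goes back to Gautschi \cite{G}, and interpolants built from factors whose frequencies are adapted to the distances appear in \cite{LL,Li}. Comparing two signals by means of annihilating polynomials, or the corresponding products of distances, is the method of \cite{LZ,WY}. Lemma~\ref{lem:proj} is the maximal volume principle \cite{GT}. Our lower bounds follow curves analogous to the Prony curves of \cite{AGY}, and use divided differences in the spirit of \cite{LL,BD}. Theorem~\ref{thm:all} resembles the Gershgorin-type inclusion of polynomial roots \cite{Sm}.

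\subsection{Notation}

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le MB$ with $M$ depending \emph{only on $R$}, and $A\asymp B$ if $A\lesssim B\lesssim A$. All constants are of this kind. A zero of order $n$ means a zero of order at least $n$, and $[u^m]f$ is the $m$-th Taylor coefficient of $f$ in the variable $u$.

For $|\xi|\le1$ put $\lambda(\xi)=\max(1-|\xi|,1/S)$. This length plays the role of the Rayleigh limit at $\xi$. When the nodes are distinct and $|\xi_i|\le1$, we use the local coordinate and the normalized magnitudes
\[
\lambda_i=\lambda(\xi_i),\qquad u_i=u_i(z)=\frac{z-\xi_i}{\lambda_i},\qquad \alpha_{ij}=j!\,\lambda_i^{-j}a_{ij},
\]
with $\alpha_{i,-1}=\alpha_{i,l_i}=0$. The other nodes enter through $\rho_{ik}=\min(1,|u_i(\xi_k)|)$ and
\[
\delta_i=\min_{k\ne i}\rho_{ik},\qquad \Pi_i=\prod_{k\ne i}\rho_{ik}^{\,l_k+1},\qquad \Gamma_i=\prod_{k\ne i}\rho_{ik}^{\,l_k},
\]
with $\delta_1=1$ if $K=1$. Finally, define $w_i$ and $\gamma_{is}$ by
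\[
w_i(u)=\prod_{k\ne i}\Big(1-\frac{u}{u_i(\xi_k)}\Big)^{l_k+1},\qquad \frac1{w_i(u)}=\sum_{s\ge0}\gamma_{is}u^s .
\]
Then $\gamma_{i0}=1$ and $|\gamma_{is}|\lesssim\delta_i^{-s}$ for $s\le R$. Since $\lambda$ is $1$-Lipschitz, $\rho_{ki}\ge\rho_{ik}/2$ when both nodes lie in the closed unit disc. We drop the index $i$ when it is fixed.

\subsection{Summary of results}

\begin{enumerate}
\item To first order, the error in a node is of exact order $\eps\lambda_i^{l_i}/(\Pi_i|a_{i,l_i-1}|)$, and there is a two-sided formula for each magnitude (Theorem~\ref{thm:local}). This holds for all $S\ge R$, and it extends to all complex nodes (Remark~\ref{rem:outside}).
\item For finite $\eps$ and nodes in the closed unit disc, consider the connected family of solutions through the true parameters. On it, the error in $\xi_i$ is of exact order
\[
\min_{0\le j<l_i}\Big(\frac{\eps\,\lambda_i^{l_i}}{\Pi_i\,|a_{ij}|}\Big)^{1/(l_i-j)} ,
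\]
until some node ceases to be resolved (Theorem~\ref{thm:branch}). The highest magnitudes are allowed to vanish. The errors in the magnitudes are determined up to an explicit second-order term.
\item If $S\ge2C$ and $\eps$ is below an explicit threshold, the same bounds hold for \emph{all} solutions in $\CC^R$ (Theorem~\ref{thm:global}). Neither condition can be relaxed, whatever the configuration of the nodes (Subsection~\ref{sub:sharp}).
\item Above the threshold no formula in the nodes and the numbers $|a_{ij}|$ can hold (Example~\ref{ex:sign}). For equal multiplicities we determine, for every $\eps>0$, the worst case for the nodes over all signals whose highest magnitudes are bounded below (Theorem~\ref{thm:all}).
\end{enumerate}
Section~\ref{sec:comp} compares these results with earlier ones, and Section~\ref{sec:disc} says what remains open.

\section{Test polynomials}

Let $\PS$ be the space of polynomials of degree less than $S$, with $\|p\|$ the sum of the absolute values of the coefficients. This norm is submultiplicative, and its dual is $\|H\|=\max_{k<S}|H(z^k)|$. Our first lemma says how large a polynomial with prescribed zeros can be near a given point.

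\begin{lemma}\label{lem:test}
Let $|\xi|\le1$, $\lambda=\lambda(\xi)$ and $u=(z-\xi)/\lambda$. Let $\zeta_1,\dots,\zeta_n\in\CC$, where $n\le\min(S-1,2R)$; repetitions and the value $\xi$ are allowed. Put $v_s=u(\zeta_s)$ and
\[
\omega(u)=\prod_{s=1}^n\frac{u-v_s}{\max(1,|v_s|)} .
\]
\begin{enumerate}
\item[(a)] If $p\in\PS$ is divisible by $\omega$, then $|p/\omega|\lesssim\|p\|$ for $|u|\le1/2$.
\item[(b)] Some such $p$ has $\|p\|\le1$ and $|p/\omega|\gtrsim1$ at $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $|u|\le1$ we have $|z|\le1+1/S$, so $|p|\le3\|p\|$. This bound survives division by the Blaschke factors $(u-v_s)/(1-\bar v_su)$ with $|v_s|<1$. For $|u|\le1/2$ we have $|1-\bar v_su|\ge1/2$ if $|v_s|<1$, and $|u-v_s|/|v_s|\ge1/2$ otherwise. Hence $|p/\omega|\le3\cdot2^n\|p\|$.

(b) The factor of $\omega$ belonging to $\zeta=\zeta_s$ is $(z-\zeta)/D$, where $D=\max(\lambda,|\zeta-\xi|)$. It suffices to find $b$ of degree at most $(S-1)/n$ such that $b(\zeta)=0$, $\|b\|\lesssim1$, and $|b(z)/(z-\zeta)|\gtrsim1/D$ at $z=\xi$. We then multiply these polynomials and normalize.

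If $D>1/(16n)$, take $b=(z-\zeta)/(1+|\zeta|)$ and note that $1+|\zeta|\le2+D\lesssim D$. Otherwise take $b=z^q-\zeta^q$ with $q=\lfloor1/(8nD)\rfloor$. Then $q\le S/(8n)\le (S-1)/n$ and $1/(16n)\le qD\le1/8$, so $\|b\|\le1+(1+D)^q\le3$. At $z=\xi$,
\[
\frac{b(z)}{z-\zeta}=\xi^{q-1}\sum_{k<q}(\zeta/\xi)^k .
\]
Since $|\xi|\ge1-D$, we have $|\xi|^{q-1}\ge7/8$ and $|(\zeta/\xi)^k-1|\le(1+2D)^q-1<1/2$. The modulus is therefore at least $7q/16\gtrsim1/D$.
\end{proof}

Now take distinct points $z_k\in\CC$ with integer weights $n_k\ge1$, where $\sum n_k\le\min(S,2R)$. Let $T$ be spanned by the functionals $p\mapsto p^{(m)}(z_k)$, $m<n_k$. They are independent on $\PS$ by Hermite interpolation, so each $H\in T$ is uniquely a sum of parts $H_k$ supported at the $z_k$. Fix $i$ with $|z_i|\le1$, and put $n=n_i$, $u=(z-z_i)/\lambda(z_i)$ and
\[
\Pi=\prod_{k\ne i}\min(1,|u(z_k)|)^{n_k},\qquad w=\prod_{k\ne i}\Big(1-\frac u{u(z_k)}\Big)^{n_k},\qquad \frac1w=\sum_s\gamma_su^s .
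\]
We describe $H_i$ by the coordinates $e_m(H)=\Pi\,H_i(u^mw)$, $0\le m<n$. Expanding $u^j=u^jw\cdot(1/w)$ gives
\begin{equation}\label{eq:coord}
H_i(u^j)=\Pi^{-1}\sum_{s=0}^{n-1-j}\gamma_s\,e_{j+s}(H),\qquad 0\le j<n .
\end{equation}

\begin{lemma}\label{lem:coord}
\begin{enumerate}
\item[(a)] For $0\le m<n$ there is $h_m\in\PS$ with $\|h_m\|\lesssim1$, with a zero of order $n_k$ at each $z_k$, $k\ne i$, and with $h_m\equiv\Pi u^mw$ modulo $u^n$. Consequently $e_m(H)=H(h_m)$ and $|e_m(H)|\lesssim\|H\|$.
\item[(b)] For every $(y_m)\in\CC^n$ there is $H\in T$ with $e_m(H)=y_m$ and $\|H\|\lesssim\max|y_m|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lem:test} with $z_k$ listed $n_k$ times for $k\ne i$, and $z_i$ listed $m$ times. Then $\omega$ is a unimodular multiple of $\Pi u^mw$. We obtain polynomials $\Pi u^mwg_m$ of norm at most $1$, where $|g_m(0)|\gtrsim1$ and the first $n$ Taylor coefficients of $g_m$ are $O(1)$. The $h_m$ are combinations of these. The coefficients are $O(1)$, because they solve a triangular system with bounded entries and with diagonal bounded below.

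(b) On the subspace of those $p\in\PS$ which have a zero of order $n_k$ at each $z_k$, $k\ne i$, put $H(p)=\sum_m y_m[u^m]\big(p/(\Pi w)\big)$. By Lemma~\ref{lem:test}(a) and Cauchy's estimates, its norm is $O(\max|y_m|)$. Extend it by the Hahn--Banach theorem. The extension annihilates every polynomial annihilated by $T$, so it lies in $T$, and $H(h_m)=y_m$.
\end{proof}

For a polynomial $\psi(t)=\sum\psi_mt^m$ write $|\psi|_r=\sum|\psi_m|r^m$. We need the following standard fact.

\begin{lemma}\label{lem:circle}
If $\deg\psi\le R$ and $r>0$, there is $r'\in[r,2r]$ such that $|\psi(t)|\gtrsim|\psi|_r$ whenever $|t|=r'$.
\end{lemma}

\begin{proof}
Choose $r'$ at distance at least $r/(2R+2)$ from the modulus of every root $t_0$. Then $|t-t_0|\gtrsim r+|t_0|$ on the circle. Multiply over the roots and use the submultiplicativity of $|\cdot|_r$.
\end{proof}

\section{Error sets and the Prony map}

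A parameter vector $x=(\{a_{ij}\},\{\xi_i\})\in\CC^R$ defines the functional
\[
F=\sum_iF_i,\qquad F_i(p)=\sum_ja_{ij}p^{(j)}(\xi_i),
\]
and \eqref{eq:prony} says that $m_k=F(z^k)$. If $|\xi_i|\le1$, then $F_i(p)=\sum_j\alpha_{ij}[u_i^j]p$. The \emph{Prony map} sends $x$ to $(m_0,\dots,m_{S-1})$, and we denote its Jacobian by $\mathcal J(x)$. We call $x$ \emph{regular} if the nodes are distinct and all $a_{i,l_i-1}\ne0$.

Objects attached to a second parameter vector $\tilde x$ carry a tilde. The \emph{error set} of $x$ is
\[
E(\eps)=\{\tilde x\in\CC^R:\ \|\tilde F-F\|\le\eps\}.
\]
Its connected component containing $x$ is the \emph{principal branch} $E_0(\eps)$.

\begin{definition}\label{def:acc}
Let $\mathsf p$ be one of the parameters $\xi_i$, $a_{ij}$. Its \emph{local}, \emph{principal} and \emph{global} accuracies are
\begin{gather*}
\lacc(x,\eps,\mathsf p)=\sup\{|v_{\mathsf p}|:\ \|\mathcal J(x)v\|_\infty\le\eps\},\\
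\acc_0(x,\eps,\mathsf p)=\sup_{\tilde x\in E_0(\eps)}|\tilde x_{\mathsf p}-x_{\mathsf p}|,\qquad
\acc(x,\eps,\mathsf p)=\sup_{\tilde x\in E(\eps)}|\tilde x_{\mathsf p}-x_{\mathsf p}| .
\end{gather*}
In the last formula, nodes of $\tilde x$ with equal multiplicities are first renumbered so as to minimize $\max_i|u_i(\tilde\xi_i)|/\delta_i$.
\end{definition}

We use the last two notions only for distinct true nodes in the closed unit disc. The nodes of $\tilde x$ are unrestricted. Since $\lambda_i\delta_i\le|\xi_i-\xi_k|$ for $k\ne i$, a numbering for which the maximum is less than $1/2$ is the minimizing one.

For $S=R$ the local accuracy is that of \cite[Definition 4.1]{BY}. Apart from the renumbering, the point-wise accuracy of \cite[Definition 3.1]{BY} lies between $\frac12\acc(x,\eps,\mathsf p)$ and $\acc(x,2\eps,\mathsf p)$, by the triangle inequality. The second number also bounds the error of any method which returns parameters consistent with the data.

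\section{Local accuracy}

In this section and the next, $T$ is the space of Section~2 for the points $\xi_k$ with weights $l_k+1$. It has dimension $R$, and at the node $\xi_i$ the quantities $\Pi,w,\gamma_s$ are $\Pi_i,w_i,\gamma_{is}$.

\begin{theorem}\label{thm:local}
Let $S\ge R$, let $x$ be regular, and let $|\xi_i|\le1$. The other nodes may be arbitrary. Then, for $0\le j<l_i$,
\begin{align*}
\lacc(x,\eps,\xi_i)&\asymp\frac{\eps\,\lambda_i^{l_i}}{\Pi_i\,|a_{i,l_i-1}|},\\
\lacc(x,\eps,a_{ij})&\asymp\frac{\eps\,\lambda_i^{j}}{\Pi_i}\Big(\max_{0\le s<l_i-j}|\gamma_{is}|+\Big|\gamma_{i,l_i-j}-\frac{j\,\alpha_{i,j-1}}{l_i\,\alpha_{i,l_i-1}}\Big|\Big).
\end{align*}
\end{theorem}

\begin{proof}
For a tangent vector $v=(\{da_{kj}\},\{d\xi_k\})$, the vector $\mathcal J(x)v$ lists the moments of the functional
\[
H(p)=\sum_{k,j}\big(da_{kj}\,p^{(j)}(\xi_k)+a_{kj}\,d\xi_k\,p^{(j+1)}(\xi_k)\big).
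\]
As $x$ is regular, $v\mapsto H$ is a bijection onto $T$; compare \cite[Lemma 4.2]{BY}. With $dt=d\xi_i/\lambda_i$ and $d\alpha_j=j!\lambda_i^{-j}da_{ij}$ we have $H_i(u^j)=d\alpha_j+j\alpha_{j-1}dt$ for $0\le j\le l$, where $d\alpha_l=0$. Hence \eqref{eq:coord} gives
\[
dt=\frac{e_l(H)}{\Pi\,l\alpha_{l-1}},\qquad
d\alpha_j=\frac1\Pi\Big(\sum_{s<l-j}\gamma_se_{j+s}(H)+\Big(\gamma_{l-j}-\frac{j\alpha_{j-1}}{l\alpha_{l-1}}\Big)e_l(H)\Big).
\]
By Lemma~\ref{lem:coord}, as $H$ runs over the ball $\|H\|\le\eps$, the vector $(e_0(H),\dots,e_l(H))$ fills a set lying between two polydiscs of radii $\asymp\eps$ about the origin. Both formulas follow.
\end{proof}

\begin{remark}\label{rem:outside}
Nodes with $|\xi_i|>1$ are handled by the isometry $p\mapsto z^{S-1}p(1/z)$ of $\PS$. Put $\lambda_i=\lambda(1/\xi_i)$ and $u=(1/z-1/\xi_i)/\lambda_i$, and define $\Pi_i$ and $w_i$ with this coordinate. A node at the origin contributes the factor $1$ to both: the isometry turns a zero there into a drop of degree, and for it we take $b=1$ in Lemma~\ref{lem:test}. Lemma~\ref{lem:coord} then holds with $e_m(H)=\Pi_iH_i(z^{S-1}u^mw_i)$. The increments $d\xi_i$ and $da_{ij}$ equal $H_i(\varphi)$ for
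\[
\varphi=\frac{(z-\xi_i)^{l}}{l!\,a_{i,l-1}}\qquad\text{and}\qquad\varphi=\frac{(z-\xi_i)^j}{j!}-\frac{a_{i,j-1}}{a_{i,l-1}}\frac{(z-\xi_i)^{l}}{l!}
\]
respectively. In both cases the local accuracy is therefore $\asymp\eps\,\Pi_i^{-1}\max_{m\le l}|[u^m](z^{1-S}\varphi/w_i)|$. For the node this is $\asymp\eps\lambda_i^{l}|\xi_i|^{2l+1-S}/(\Pi_i|a_{i,l-1}|)$.
\end{remark}

\section{Accuracy up to the resolution limit}

From now on the true nodes are distinct and lie in the closed unit disc, and each has at least one nonzero magnitude. Define
\[
\psi_{ij}(t)=\sum_{m<j}\binom jm\alpha_{im}(-t)^{j-m}\quad(0\le j\le l_i),\qquad \phi_i=\psi_{i,l_i},\qquad N_i(r)=|\phi_i|_r .
\]
These polynomials appear when $F_i$ is re-expanded about the point $u_i=t$. Note that $MN_i(r)\le N_i(Mr)\le M^RN_i(r)$ for $M\ge1$. Given $\eps>0$, define $r_i>0$ and $\theta$ by
\[
\Pi_iN_i(r_i)=\eps,\qquad\theta=\max_i r_i/\delta_i .
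\]
For $\tilde x\in\CC^R$ put
\[
G=\tilde F-F,\qquad t_i=u_i(\tilde\xi_i),\qquad\tilde\alpha_{ij}=j!\lambda_i^{-j}\tilde a_{ij},\qquad\tilde\alpha_{i,l_i}=0 .
\]
Thus $\tilde F_i(p)=\sum_j\tilde\alpha_{ij}[(u_i-t_i)^j]p$. We compare $G$ with its projection to $T$.

\begin{lemma}\label{lem:proj}
There are a set $\mathcal I$ of $R$ indices and a linear projection $G\mapsto G^\circ$ of $\PS^*$ onto $T$ such that $\|G^\circ\|\le R\max_{k\in\mathcal I}|G(z^k)|$. Its transpose $p\mapsto p^\circ$, defined by $G(p^\circ)=G^\circ(p)$, satisfies $\|p^\circ\|\le R\|p\|$, and $p-p^\circ$ has a zero of order $l_k+1$ at every $\xi_k$.
\end{lemma}

\begin{proof}
Write a basis of $T$ as the columns of an $S\times R$ matrix, and let $\mathcal I$ be the rows of an $R\times R$ minor of largest modulus. By Cramer's rule every row is a combination of these rows with coefficients of modulus at most $1$. Let $G^\circ$ be the element of $T$ which agrees with $G$ on $z^k$ for $k\in\mathcal I$. The norm bounds follow, and $H(p-p^\circ)=0$ for all $H\in T$.
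\end{proof}

The next lemma replaces the inverse function theorem. It is linear in the magnitudes but keeps all powers of $t_i$, and it does not require $x$ to be regular.

\begin{lemma}\label{lem:normal}
Put $\vartheta=\max_k|t_k|/\delta_k$, $\nu=\max_k\Pi_kN_k(|t_k|)$ and $\eta=\nu+\|G^\circ\|$. There is a constant $\vartheta_0>0$ such that $\vartheta\le\vartheta_0$ implies
\begin{gather}
\|G-G^\circ\|\lesssim\vartheta\eta,\label{eq:dist}\\
\tilde\alpha_{ij}-\alpha_{ij}=\psi_{ij}(t_i)+G_i^\circ(u_i^j)+O\big(\vartheta\eta\,\Pi_i^{-1}\delta_i^{\,j-l_i}\big),\qquad0\le j\le l_i .\label{eq:normal}
\end{gather}
In particular, taking $j=l_i$ and the coordinates $e_m$ at $\xi_i$,
\begin{equation}\label{eq:node}
\Pi_i\,\phi_i(t_i)=-e_{l_i}(G^\circ)+O(\vartheta\eta).
\end{equation}
\end{lemma}

\begin{proof}
Assume $\vartheta\le1/4$. Put $G_k=\tilde F_k-F_k$ and $g_{km}=G_k(u_k^m)$. Let $H=\sum H_k\in T$ be the truncation $H_k(p)=\sum_{m\le l_k}g_{km}[u_k^m]p$, and set
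\[
\tilde\nu=\max_k\ \Pi_k\sum_{j<l_k}|\tilde\alpha_{kj}|\,|t_k|^{l_k-j}.
\]

\emph{Step 1: the truncation error.} Let $\mu_k(p)$ be the maximum of $|p|$ on the disc $|u_k|\le\delta_k/2$. Write $p=p_0+u_k^{l_k+1}p_1$ with $\deg p_0\le l_k$. By Cauchy's estimates and the maximum principle, $|p_1|\lesssim\delta_k^{-l_k-1}\mu_k(p)$ on this disc. The functional $G_k-H_k$ annihilates $p_0$, while $F_k$ and $H_k$ annihilate the second term. So $(G_k-H_k)(p)=\tilde F_k(u_k^{l_k+1}p_1)$. This vanishes if $t_k=0$. Otherwise we apply Cauchy's estimates on the circle $|u_k-t_k|=|t_k|$. Summing over $k$ gives
\[
|(G-H)(p)|\lesssim\vartheta\tilde\nu\,\max_k\frac{\mu_k(p)}{\Pi_k\delta_k^{l_k}} .
\]

\emph{Step 2: polynomials with zeros at the nodes.} Let $p\in\PS$ have a zero of order $l_k+1$ at each $\xi_k$, $k\ne i$, and a zero of order $m\le l_i$ at $\xi_i$. Apply Lemma~\ref{lem:test}(a) about each node $\xi_k$. On the disc $|u_k|\le\delta_k/2$, a factor of $\omega$ belonging to another node $\xi_n$ has modulus at most $\frac32\rho_{kn}$. Hence
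\[
\mu_i(p)\lesssim\|p\|\,\Pi_i\delta_i^m,\qquad\mu_k(p)\lesssim\|p\|\,\Pi_k\delta_k^{l_k+1}\rho_{ki}^{\,m-l_i-1}\quad(k\ne i).
\]
Since $\rho_{ki}\ge\delta_k$ and $\rho_{ki}\ge\delta_i/2$, Step 1 gives
\begin{equation}\label{eq:tail}
|(G-H)(p)|\lesssim\vartheta\tilde\nu\,\delta_i^{\,m-l_i}\|p\| .
\end{equation}

\emph{Step 3: comparison with $G^\circ$.} For any $p\in\PS$ we have $(G-G^\circ)(p)=(G-H)(p-p^\circ)$. So \eqref{eq:tail} with $m=l_i$ gives $\|G-G^\circ\|\lesssim\vartheta\tilde\nu$. Next, for the polynomials of Lemma~\ref{lem:coord} at $\xi_i$, we have $e_m(G^\circ-H)=(G-H)(h_m^\circ)$, and \eqref{eq:tail} applies to $h_m^\circ$. Using \eqref{eq:coord} and $|\gamma_s|\lesssim\delta_i^{-s}$ we obtain
\begin{equation}\label{eq:g}
|g_{ij}-G_i^\circ(u_i^j)|\lesssim\vartheta\tilde\nu\,\Pi_i^{-1}\delta_i^{\,j-l_i},\qquad
|G_i^\circ(u_i^j)|\lesssim\|G^\circ\|\,\Pi_i^{-1}\delta_i^{\,j-l_i}.
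\end{equation}

\emph{Step 4: re-expansion.} For $0\le j\le l_i$ we have $\tilde\alpha_{ij}=(F_i+G_i)((u_i-t_i)^j)$, that is,
\[
\tilde\alpha_{ij}=\alpha_{ij}+\psi_{ij}(t_i)+\sum_{m\le j}\binom jm(-t_i)^{j-m}g_{im}.
\]
By \eqref{eq:g} this is \eqref{eq:normal} with $\tilde\nu+\|G^\circ\|$ in place of $\eta$. Multiply that relation by $\Pi_i|t_i|^{l_i-j}$ for $j<l_i$. Both $|\alpha_{ij}|\,|t_i|^{l_i-j}$ and $|\psi_{ij}(t_i)|\,|t_i|^{l_i-j}$ are $O(N_i(|t_i|))$, so $\tilde\nu\lesssim\nu+\|G^\circ\|+\vartheta\tilde\nu$. For small $\vartheta_0$ this gives $\tilde\nu\lesssim\eta$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:trap}
Let $\theta$ be below a suitable constant. On any connected set which contains $x$ and on which $\|G^\circ\|\le R\eps$, we have $|t_k|\lesssim r_k$ for all $k$.
\end{lemma}

\begin{proof}
Let $M\ge1$; until we fix it, implied constants do not depend on $M$. By Lemma~\ref{lem:circle} there are $r_k'\in[Mr_k,2Mr_k]$ such that $\Pi_k|\phi_k(t)|\gtrsim M\eps$ for $|t|=r_k'$. In the region where $|t_k|\le r_k'$ for all $k$, we have $\vartheta\le2M\theta$ and $\nu\le(2M)^R\eps$. If $2M\theta\le\vartheta_0$ and $\|G^\circ\|\le R\eps$, then \eqref{eq:node} gives
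\[
\Pi_k|\phi_k(t_k)|\lesssim\eps+(2M)^{R+1}\theta\eps
\]
in this region. Fix $M$ large and then require $(2M)^{R+1}\theta\le\vartheta_0$. The two bounds become incompatible, so the connected set does not meet the boundary of the region.
\end{proof}

To state the main result, put $\chi_{ij}=\psi_{ij}-\gamma_{i,l_i-j}\,\phi_i$ and
\[
X_{ij}=\frac{\eps}{\Pi_i}\max_{0\le s<l_i-j}|\gamma_{is}|+|\chi_{ij}|_{r_i},\qquad Y_{ij}=\frac{\eps}{\Pi_i\,\delta_i^{\,l_i-j}} .
\]

\begin{theorem}\label{thm:branch}
Let $S\ge R$. There is a constant $c_0>0$ such that, if $\theta\le c_0$, then for all $i$ and $0\le j<l_i$,
\begin{gather}
\acc_0(x,\eps,\xi_i)\asymp\lambda_ir_i\asymp\min_{0\le m<l_i}\Big(\frac{\eps\,\lambda_i^{l_i}}{\Pi_i|a_{im}|}\Big)^{1/(l_i-m)},\label{eq:mainnode}\\
\lambda_i^{-j}\acc_0(x,\eps,a_{ij})+\theta Y_{ij}\asymp X_{ij}+\theta Y_{ij}.\label{eq:mainmag}
\end{gather}
In particular $\acc_0(x,\eps,a_{ij})\lesssim\lambda_i^j\big(Y_{ij}+|\psi_{ij}|_{r_i}\big)$.
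\end{theorem}

\begin{proof}
The second equivalence in \eqref{eq:mainnode} is the definition of $r_i$. The last assertion follows from \eqref{eq:mainmag}, since $|\phi_i|_{r_i}=\eps/\Pi_i$.

\emph{Upper bounds.} Suppose that $\|G^\circ\|\le R\eps$ and $|t_k|\lesssim r_k$ for all $k$. By Lemmas~\ref{lem:proj} and~\ref{lem:trap}, this holds throughout $E_0(\eps)$. Then $\vartheta\lesssim\theta$ and $\eta\lesssim\eps$. Insert \eqref{eq:coord} into \eqref{eq:normal}, and eliminate $e_{l_i}(G^\circ)$ by \eqref{eq:node}:
\begin{equation}\label{eq:mag}
\tilde\alpha_{ij}-\alpha_{ij}=\chi_{ij}(t_i)+\Pi_i^{-1}\sum_{s<l_i-j}\gamma_{is}\,e_{j+s}(G^\circ)+O(\theta Y_{ij}).
\end{equation}
Both upper bounds follow.

\emph{Lower bounds.} Fix $i$ and $0\le m\le l_i$. By Lemma~\ref{lem:coord} there is $H\in T$ with $\|H\|\asymp1$ and $e_m(H)=1$, whose other coordinates at $\xi_i$ vanish. The condition $G^\circ\in\CC H$ consists of $R-1$ polynomial equations for $\tilde x\in\CC^R$, and $x$ satisfies them. An irreducible component of the solution set through $x$ has positive dimension, so it is unbounded and path connected.

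By Lemma~\ref{lem:trap} and \eqref{eq:mag}, the paths from $x$ on which $\|G^\circ\|\le\eps/2$ all lie in one bounded set. Hence the component contains a path from $x$ on which $\|G^\circ\|\le\eps/2$, with equality at the endpoint. By \eqref{eq:dist}, $\|G\|\le\eps/2+O(\theta\eps)\le\eps$ along it if $c_0$ is small. So the path lies in $E_0(\eps)$, and $|e_m(G^\circ)|\asymp\eps$ at its endpoint.

Take first $m=l_i$. At the endpoint, \eqref{eq:node} gives $\Pi_iN_i(|t_i|)\gtrsim\eps$. Therefore $|t_i|\ge cr_i$ with a constant $c>0$, which proves \eqref{eq:mainnode}. Along the path $|t_i|$ takes every value in $[cr_i/2,cr_i]$, including the radius given by Lemma~\ref{lem:circle} for $\chi_{ij}$. The sum in \eqref{eq:mag} vanishes on this path. Writing $Z=\lambda_i^{-j}\acc_0(x,\eps,a_{ij})+\theta Y_{ij}$, we conclude that $|\chi_{ij}|_{r_i}\lesssim Z$.

Now take $m=j+s$ with $s<l_i-j$. At the endpoint, \eqref{eq:mag} gives $\eps|\gamma_{is}|/\Pi_i\lesssim Z+|\chi_{ij}|_{r_i}\lesssim Z$. Hence $X_{ij}\lesssim Z$.
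\end{proof}

The hypothesis $\theta\le c_0$ holds when $\eps$ is below a constant multiple of
\[
\eres=\min_i\Pi_iN_i(\delta_i).
\]
This is the resolution limit of the individual signal $x$. Indeed, at $\theta=c_0$ formula \eqref{eq:mainnode} shows that some node is uncertain by $\gtrsim\lambda_i\delta_i$, which is the smaller of $\lambda_i$ and the distance to its nearest neighbour. This remains true for every larger $\eps$.

The term $\theta Y_{ij}$ is of second order. It can be dropped from \eqref{eq:mainmag} once $X_{ij}$ exceeds a suitable multiple of it, and so it matters only when cancellation makes $X_{ij}$ much smaller than $Y_{ij}$.

\begin{remark}\label{rem:subset}
The upper bounds used only $\|G^\circ\|\le R\eps$. They therefore hold on the principal branch of the square subsystem with indices in $\mathcal I$. Thus some $R$ measurements, chosen according to the nodes alone, satisfy the same bounds as all $S$.
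\end{remark}

\section{Global accuracy}

\subsection{Absence of distant solutions}

Let $x$ be regular and put $A_i=|\alpha_{i,l_i-1}|$. Let $\sigma_i$ be the largest number in $(0,\delta_i]$ such that $|\alpha_{ij}|\sigma_i^{\,l_i-1-j}\le A_i$ for all $j<l_i$, and put
\[
\eglob=\min_iA_i\,\Gamma_i^2\,\sigma_i^{l_i}.
\]
We list the nodes of $\tilde x$ as $\tilde\zeta_1,\dots,\tilde\zeta_C$, repeating $\tilde\xi_k$ exactly $l_k$ times. Then $\tilde F$ annihilates every multiple of $\prod(z-\tilde\zeta_s)$.

\begin{lemma}\label{lem:match}
Any two lists $\zeta_1,\dots,\zeta_n$ and $\zeta_1',\dots,\zeta_n'$ in $\CC$ can be renumbered so that $d_s=|\zeta_s-\zeta'_s|$ is nondecreasing, and
\[
|\zeta_m-\zeta_s|\le2|\zeta_m-\zeta_s'|\qquad\text{whenever }s\le m\ \text{ or }\ |\zeta_m-\zeta_s|\ge2d_s .
\]
\end{lemma}

\begin{proof}
Repeatedly remove a closest pair, one point from each list, and number the pairs in this order. If $s\le m$, then $\zeta_m$ was available at step $s$, so $d_s\le|\zeta_m-\zeta_s'|$. In both cases the triangle inequality gives the claim.
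\end{proof}

\begin{lemma}\label{lem:lost}
Let $S\ge2C$ and $\tilde x\in E(\eps)$, and fix a constant $\kappa\in(0,1/3]$. Put $v_s=u_i(\tilde\zeta_s)$. If fewer than $l_i$ of the $v_s$ satisfy $|v_s|<\kappa\sigma_i$, then
\[
A_i\Gamma_i\prod_{s=1}^C\max\big(\sigma_i,\min(1,|v_s|)\big)\lesssim\eps .
\]
\end{lemma}

\begin{proof}
Let $\beta>0$ be small. Among the $C+1$ radii $r=\beta^{2q+1}\kappa\sigma_i$, $0\le q\le C$, there is one for which no $|v_s|$ lies in $[\beta r,r/\beta)$. Let $n<l$ be the number of $s$ with $|v_s|<\beta r$, and call the remaining $v_s$ \emph{outer}.

Apply Lemma~\ref{lem:test} about $\xi_i$ to the following list: all the $\tilde\zeta_s$, each $\xi_k$ with $k\ne i$ taken $l_k$ times, and $\xi_i$ taken $l-1-n$ times. Its length is less than $2C$. We get $p=\omega g$ with $\|p\|\le1$, $|g(0)|\gtrsim1$, and $|g|\lesssim1$ for $|u|\le1/2$. Both $\tilde F$ and the $F_k$ with $k\ne i$ annihilate $p$, so $|F_i(p)|\le\eps$.

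Exactly $l-1$ zeros of $\omega$ have modulus less than $\beta r$, and the others have modulus at least $r/\beta$. Also $r\le\beta\sigma_i$. Hence on the circle $|u|=r$,
\[
p=Bu^{l-1}(1+O(\beta)),\qquad\sum_j\alpha_ju^{-j-1}=\alpha_{l-1}u^{-l}(1+O(\beta)),
\]
where $|B|=|g(0)|\,\Gamma_i\prod_{\rm outer}\min(1,|v_s|)$. The integral of the product of these two functions, divided by $2\pi\sqrt{-1}$, is $F_i(p)$. So $F_i(p)=\alpha_{l-1}B(1+O(\beta))$. Fixing $\beta$ small enough, we get $A_i|B|\lesssim\eps$. Finally, every outer $v_s$ has $\min(1,|v_s|)\ge\beta^{2C}\kappa\sigma_i$, and each of the other factors in the statement equals $\sigma_i\le1$.
\end{proof}

\begin{theorem}\label{thm:global}
Let $S\ge2C$ and let $x$ be regular. There is a constant $c_1>0$ such that, if $\eps\le c_1\eglob$, then $\theta\le c_0$ and the conclusions of Theorem~\ref{thm:branch} hold with $\acc$ in place of $\acc_0$. In particular
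\[
\acc(x,\eps,\xi_i)\asymp\lacc(x,\eps,\xi_i)\asymp\frac{\eps\,\lambda_i^{l_i}}{\Pi_i|a_{i,l_i-1}|}.
\]
\end{theorem}

\begin{proof}
Since $\Gamma_i^2\le\Pi_i$, we have $r_i\le\eps/(\Pi_iA_i)\le c_1\sigma_i$. Hence $\theta\le c_1$ and $N_i(r_i)\asymp A_ir_i$. The lower bounds now follow from Theorem~\ref{thm:branch}.

For the upper bounds, let $\tilde x\in E(\eps)$. Let $\kappa\le1/3$ be a small constant, to be fixed before $c_1$. The discs $D_i=\{|u_i|<\kappa\sigma_i\}$ are disjoint. Let $I$ be the set of $i$ for which $D_i$ contains fewer than $l_i$ of the points $\tilde\zeta_s$.

Suppose that $I$ is not empty. For $k\notin I$, pair $l_k$ copies of $\xi_k$ with $l_k$ of the points in $D_k$. Pair the copies of the remaining true nodes with the remaining $\tilde\zeta_s$ by Lemma~\ref{lem:match}, and let $\xi_i$, $i\in I$, be the true node in the last pair. Then every pair $(\zeta,\tilde\zeta)$ satisfies $|\xi_i-\zeta|\le2|\xi_i-\tilde\zeta|$. For pairs of the first kind this is because $D_k$ has radius at most $|\xi_k-\xi_i|/3$. The product in Lemma~\ref{lem:lost} is therefore at least $2^{-C}\sigma_i^{l_i}\Gamma_i$. This gives $\eglob\lesssim\eps$, which is false for small $c_1$.

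So each $D_i$ contains at least $l_i$ of the $C$ points, and hence exactly $l_i$. There are $K$ discs and $K$ nodes $\tilde\xi_k$, so each disc contains exactly one node, whose multiplicity is $l_i$. After renumbering, $|t_k|<\kappa\sigma_k$ for all $k$, and $\vartheta\le\kappa$.

For small $\kappa$ the linear term of $\phi_k$ dominates in this range, so $|\phi_k(t_k)|\ge N_k(|t_k|)/2$. Then \eqref{eq:node} gives $\nu\lesssim\eps+\kappa\nu$, with a constant independent of $\kappa$. For small $\kappa$ it follows that $\nu\lesssim\eps$, and so $|t_k|\lesssim r_k$ for all $k$. This is all that was needed for \eqref{eq:mag}.
\end{proof}

\subsection{Sharpness of the conditions}\label{sub:sharp}

Put $\tilde\Gamma_i=\prod_{k=1}^K\min(1,|u_i(\tilde\xi_k)|)^{l_k}$. The next proposition says which two sets of nodes can be confused, at any noise level.

\begin{proposition}\label{prop:conf}
\begin{enumerate}
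\item[(a)] If $S\ge2C$ and $\tilde x\in E(\eps)$, then $A_i\Gamma_i\tilde\Gamma_i\lesssim\eps$ for all $i$.
\item[(b)] Let $S\ge2C$ and $\eps>0$, and let $\xi_k,\tilde\xi_k$ be $2K$ distinct points with $|\xi_k|\le1$. Then the magnitudes can be chosen so that $\tilde x\in E(\eps)$ and, for all $i$,
\[
A_i\Gamma_i\tilde\Gamma_i\asymp\eps,\qquad\sigma_i\gtrsim d_i:=\min\big(\delta_i,\min_k|u_i(\tilde\xi_k)|\big).
\]
\item[(c)] If $S<2C$, then any $2K$ distinct points are the nodes of two regular vectors with identical measurements.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Use Lemma~\ref{lem:test}(b) with the list from the proof of Lemma~\ref{lem:lost}, but take $\xi_i$ exactly $l_i-1$ times. Then $\eps\ge|F_i(p)|=A_i|[u_i^{l_i-1}]p|\gtrsim A_i\Gamma_i\tilde\Gamma_i$.

(b) Let $T$ be the space of Section~2 for the $2K$ points, with weight $l_k$ at both $\xi_k$ and $\tilde\xi_k$. Every $G\in T$ is a difference $\tilde F-F$. At $\xi_i$ we have $\Pi=\Gamma_i\tilde\Gamma_i$ and $|\gamma_s|\lesssim d_i^{-s}$. Write $f_i$ for the coordinate $e_{l_i-1}$ at $\xi_i$. By \eqref{eq:coord},
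\[
A_i\Gamma_i\tilde\Gamma_i=|f_i(G)|,\qquad|\alpha_{ij}|\,d_i^{\,l_i-1-j}\,\Gamma_i\tilde\Gamma_i\lesssim\|G\| .
\]
It is thus enough to find $G$ with $\|G\|\lesssim1$ and $|f_i(G)|\gtrsim1$ for all $i$, and then to rescale it.

Lemma~\ref{lem:coord} gives $H^{(k)}\in T$ with $\|H^{(k)}\|\lesssim1$ and $f_k(H^{(k)})=1$. Consider $G=\sum y_kH^{(k)}$ with $|y_k|=1$. By Jensen's formula in the variable $y_i$, the mean of $\log|f_i(G)|$ over the torus is nonnegative. So $\prod_i|f_i(G)|\ge1$ for some choice of the $y_k$. Every factor is $O(1)$, and hence every factor is $\gtrsim1$.

(c) Take the divided difference of order $2C-1$ at these points, with the same weights. It annihilates $\PS$, and its highest coefficient at each point is nonzero.
\end{proof}

By (c), the condition $S\ge2C$ in Theorem~\ref{thm:global} is necessary for every configuration of nodes. To see that the threshold is sharp, apply (b) with $\tilde\xi_k=\xi_k+\lambda_k\tau_k$, where $0<\tau_k\le\delta_k/3$. Then $\tilde\Gamma_i\asymp\Gamma_i\tau_i^{l_i}$ and $\sigma_i\gtrsim\tau_i$, so $\eps\lesssim\eglob$. However,
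\[
\acc(x,\eps,\xi_i)\ge\lambda_i\tau_i,\qquad\text{while}\qquad\lacc(x,\eps,\xi_i)\asymp\frac{\lambda_i\eps}{\Pi_iA_i}\lesssim\lambda_i\tau_i^{l_i}.
\]
If $l_i\ge2$, the ratio is unbounded as $\tau_i\to0$. So, for any nodes, there are signals for which the theorem fails at a bounded multiple of $\eglob$. If all $l_i=1$, then $2C=R$ and $\eglob=\eres$, so the threshold is the resolution limit of each individual signal.

One might hope for a formula like \eqref{eq:mainnode} for the global accuracy in the whole range $\eps\ll\eres$. There is none.

\begin{example}\label{ex:sign}
Let $K=1$, $l=3$, $\xi=0$ and $S=6$, so that $\lambda=1$. For small $\tau>0$ let $x_\pm$ have $(\alpha_0,\alpha_1,\alpha_2)=(\pm6,3\tau,\tau^2)$, and let $\eps=\tau^5$. For both signals $\eres\asymp1$ and $\eglob\asymp\eps$. We claim that
\[
\acc(x_+,\eps,\xi)\ge\tau,\qquad\acc(x_-,\eps,\xi)\lesssim\tau^3 .
\]
The divided difference at $0,0,0,\tau,\tau,\tau$ has norm $1$ on $\mathbb P_6$, and its part at $0$ is $-\tau^{-5}F_+$. This proves the first bound.

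For the second, let $\tilde\xi=\tau y$ be the node of some $\tilde x\in E(\eps)$. Evaluating $\tilde F-F_-$ on $(z-\tau y)^3$ and on $z(z-\tau y)^3$ gives
\[
|y(2y^2+3y-1)|\le\tau^2(1+\tau|y|)^3,\qquad|y^2(1-y)|\le\tau(1+\tau|y|)^3 .
\]
The two cubics have no common root other than $0$, so the larger left side is $\gtrsim|y|^3$ for $|y|\ge1/10$. For small $\tau$ this is impossible. Hence $|y|<1/10$, and the first inequality gives $|y|\lesssim\tau^2$.
\end{example}

\subsection{All noise levels}

Although the global accuracy of a single signal depends on the signs of its magnitudes, the worst case has a simple form. Fix the nodes and numbers $b_i>0$. Let $\mathcal X$ be the set of all $x$ with these nodes and with $A_i\ge b_i$ for all $i$.

\begin{theorem}\label{thm:all}
Let $S\ge2C$ and $l_1=\dots=l_K=l$. For any $\eps>0$ put
\[
\tau_i=\Big(\frac{\eps}{b_i\Gamma_i^2}\Big)^{1/l},\qquad D_i(M)=\{z\in\CC:\ \min(1,|u_i(z)|)\le M\tau_i\},
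\]
so that $D_i(M)$ is a disc or the whole plane. There are constants $M>c>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $x\in\mathcal X$ and $\tilde x\in E(\eps)$, the nodes of $\tilde x$ can be numbered so that, for each $i$, the points $\xi_i$ and $\tilde\xi_i$ lie in a common set $D_k(M)$.
\item[(b)] Every point of $D_i(c)$ other than the true nodes is the node $\tilde\xi_i$ of some $\tilde x\in E(\eps)$, for some $x\in\mathcal X$. The other $\tilde\xi_k$ may be taken arbitrarily close to $\xi_k$.
\end{enumerate}
In particular, if $M\tau_k\le\delta_k/3$ for all $k$, then $\sup_{x\in\mathcal X}\acc(x,\eps,\xi_i)\asymp\lambda_i\tau_i$.
\end{theorem}

\begin{proof}
(a) Number both sets of nodes by Lemma~\ref{lem:match}, and put $d_k=|\xi_k-\tilde\xi_k|$. Call $n$ \emph{terminal} if $|\xi_n-\xi_k|\ge2d_k$ for all $k>n$. For such $n$ the lemma gives $\min(1,|u_n(\tilde\xi_k)|)\ge\rho_{nk}/2$ for all $k\ne n$. Proposition~\ref{prop:conf}(a) then gives $\min(1,d_n/\lambda_n)\lesssim\tau_n$.

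If $i$ is not terminal, pass to some $k>i$ with $|\xi_i-\xi_k|<2d_k$, and repeat. Starting from any $i$ we reach a terminal $n\ge i$. The $d_k$ are nondecreasing, so $\xi_i$ and $\tilde\xi_i$ are both within $(2K+1)d_n$ of $\xi_n$. Hence both lie in $D_n(M)$ for a suitable constant $M$.

(b) Apply Proposition~\ref{prop:conf}(b) with $\tilde\xi_i$ equal to the given point, and let $\tilde\xi_k\to\xi_k$ for $k\ne i$. Then $\tilde\Gamma_k\to0$, so $A_k\to\infty$ for $k\ne i$. The limit of $\tilde\Gamma_i$ is at most $\Gamma_i(c\tau_i)^l$, so eventually $A_i\gtrsim c^{-l}b_i$. For small $c$ we get $x\in\mathcal X$.

Under the last hypothesis, the only true node in $D_k(M)$ is $\xi_k$, and the final assertion follows.
\end{proof}

The assumption of equal multiplicities is necessary. By Proposition~\ref{prop:conf}(b), at every noise level the nodes of $\tilde x$ can be arbitrarily close to any permutation of the true nodes, for a suitable $x\in\mathcal X$. Nodes of different multiplicities can therefore be exchanged.

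\section{Comparison with known results}\label{sec:comp}

\subsection{The square system}

For $S=R$ we have $\lambda_i\asymp1$. Theorem~\ref{thm:local} then replaces the common constant $C_1$ in \eqref{eq:BY} by a separate quantity for each parameter, with a matching lower bound. If all the distances between the nodes are of order $\Delta\le1$, the error in $\xi_i$ is of order $\eps\Delta^{-(R-l_i-1)}/|a_{i,l_i-1}|$. The upper bound in \cite[Section 2]{B} has the exponent $R-l_i$.

To first order, the accuracy of a node depends on no magnitude except its highest one, as observed in \cite{BY}. Theorem~\ref{thm:branch} shows when this ceases to be true. Theorem~\ref{thm:all} shows that, uniformly in the lower magnitudes, the order is only $\eps^{1/l}$.

\subsection{Oversampling}

In Theorem~\ref{thm:local} and in \eqref{eq:mainnode}, the estimates for the $i$-th node depend on $S$ only through $\lambda_i$. For $|\xi_i|<1$, measurements beyond $S\approx1/(1-|\xi_i|)$ therefore improve these errors by at most a constant factor. On the unit circle the gain never stops:
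\[
\lacc(x,\eps,\xi_i)\asymp\frac{\eps}{S^{l_i}|a_{i,l_i-1}|}\prod_{k\ne i}\min(1,S|\xi_i-\xi_k|)^{-l_k-1}.
\]
For separated nodes this agrees with the upper bound of \cite[Section 2]{B} for absolute errors.

\subsection{Clusters on the unit circle}

Let the nodes on the circle form clusters separated by $\gtrsim1/S$. Suppose that all magnitudes are $O(1)$ and that the highest ones are $\asymp1$. Let $\xi_i$ belong to a cluster of $n$ nodes with total multiplicity $L$ and mutual distances $\asymp h/S$, where $h\le1$; for an isolated node take $h=1$. Theorem~\ref{thm:branch} gives
\[
\acc_0(x,\eps,\xi_i)\asymp\frac{\eps}{S^{l_i}h^{L+n-1-l_i}},\qquad\acc_0(x,\eps,a_{ij})\lesssim\frac{\eps}{S^{j}h^{L+n-1-j}} .
\]
This node contributes a term $\asymp S^{l_i-1}h^{L+n-l_i}$ to the minimum defining $\eres$, and a term $\asymp S^{l_i-1}h^{2L-l_i}$ to the one defining $\eglob$. These are component-wise bounds for arbitrary multiplicities and nodes off the grid, of the kind asked for in \cite{BD}.

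For simple nodes the bounds become $\eps S^{-1}h^{2-2n}$ and $\eps h^{1-2n}$, and both thresholds become $h^{2n-1}$. These are the rates of \cite{BGY,KDB}. Here they hold for every $S\ge2K$ and for clusters of different sizes and scales, and the general formulas also cover nested clusters and magnitudes of different orders. For $l=1$, Theorem~\ref{thm:all}(a) reaches the larger noise level $h^{2n-2}$ of \cite{HL}, with a separate radius for each node. Unlike \cite{KDB,HL}, we analyse the problem itself and not an algorithm.

\section{Discussion}\label{sec:disc}

Our results are incomplete in the following respects. For finite noise the magnitudes are determined only up to the term $\theta Y_{ij}$, and the true nodes must lie in the closed unit disc. Above $\eglob$ we describe only the nodes, and only in the worst case over $\mathcal X$. By Example~\ref{ex:sign}, a description for each single signal has to involve algebraic relations among its magnitudes. We have also made no attempt to optimize the dependence of the constants on $R$.

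As in \cite{BY}, the unknowns are complex. If the nodes are known in advance to be real or unimodular, all our upper bounds remain valid. The lower bounds use nodes which may leave the line or the circle. Under such a constraint the accuracy depends on the phases of the magnitudes, already for simple nodes \cite{HLW,WLJC}.

Finally, the bounds are attained by any method that returns parameters consistent with the data. We do not know an efficient algorithm which attains them for all confluent systems. Remark~\ref{rem:subset} suggests looking for one that solves a well-chosen square subsystem.

\end{document}
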